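\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\Hip}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A uniquely geodesic non-AR]
{A uniquely geodesic compactum that is not an absolute retract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact metric space in which any two points are joined by exactly one geodesic, but which is not an absolute [neighborhood] retract. Thus Borsuk's theorem on finite-dimensional strongly convex compacta fails in infinite dimension.
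\end{abstract}

\maketitle

By the convexification theorem of Bing \cite{Bi} and Moise \cite{Mo}, every Peano continuum carries a metric in which any two points have a midpoint. Uniqueness of midpoints is a much stronger requirement. Metrics with unique midpoints, called {\em strongly convex}, were studied by Borsuk \cite{Bo1}. In a strongly convex compactum any two points are joined by a unique geodesic, which depends continuously on its endpoints. Such a compactum is therefore contractible and locally contractible, and if its dimension is finite, it is an absolute retract. This leaves a question which goes back to Borsuk's work on convex metrics (see \cite{Bo1} and \cite[Ch.~IX]{Bo2}): {\em is every strongly convex compactum an absolute retract?}

The positive results known to us need a restriction either on the dimension or on the balls. By a theorem of Haver \cite{Ha}, the answer is affirmative for countable unions of finite-dimensional compacta. It is also affirmative if the balls are convex, see \cite{Hi}, \cite{Du}; this covers CAT(0) spaces and Busemann convex spaces. In the negative direction, Cauty \cite{Ca} found a metric linear space which is not an absolute retract. His space has a continuous system of segments, but it is not locally compact, and its construction does not make the segments geodesics. We know of no earlier answer to the question above.

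In this paper we answer it in the negative. We take the hyperspace setting from the work of T.~Banakh and R.~Voytsitskyy \cite{BV} on the ANR-property of hyperspaces with the Hausdorff metric, which rests on two ideas. First, a hyperspace is a semilattice under union, and a metrizable semilattice with a base of subsemilattices (a {\em Lawson semilattice}) is an ANR as soon as it is locally path connected \cite{BKS}. Second, a local property of the hyperspace encodes a sequence of uniform bounds, one for each scale; in \cite{BV} these are bounds on the lengths of chains. We use the union to produce geodesics. In loose analogy with the second idea, we change the topology of a hyperspace so that a single open set imposes a prescribed bound at every scale, this time on covering numbers. For a suitable underlying compactum these bounds are incompatible with the ANR-property.

Let us fix the terminology. A {\em compactum} is a compact metrizable space, and all maps are continuous. A point $z$ of a metric space $(K,\rho)$ lies {\em between} $x$ and $y$ if $\rho(x,z)+\rho(z,y)=\rho(x,y)$. It is a {\em midpoint} of $x,y$ if in addition $\rho(x,z)=\rho(z,y)$. We say that a compact metric space $K$
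\begin{itemize}
\item is {\em strongly convex} [briefly (sc)] if any two points have exactly one midpoint, or equivalently, are joined by exactly one geodesic;
\item has {\em convex balls} [briefly (cb)] if it is strongly convex and each ball contains the geodesic joining any two of its points;
\item is {\em equiconnected} [briefly (ec)] if there is a map $\lambda:K\times K\times[0,1]\to K$ with $\lambda(x,y,0)=x$, $\lambda(x,y,1)=y$ and $\lambda(x,x,t)=x$;
\item is an {\em absolute (neighborhood) retract} [briefly AR (ANR)] if it is a retract of (a neighborhood in) each metric space containing it.
\end{itemize}
Writing (clc) for ``contractible and locally contractible'', we have the following known implications, see \cite{Fo}, \cite{Hi}, \cite{Du}.
$$
\begin{array}{ccccc}
\text{(cb)}&\Rightarrow&\text{(AR)}&&\\
\Downarrow&&\Downarrow&&\\
\text{(sc)}&\Rightarrow&\text{(ec)}&\Rightarrow&\text{(clc)}
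\end{array}
$$
\centerline{Diagram 1}
\smallskip

For finite-dimensional compacta (clc) implies (AR). Our main result shows that the arrow (sc)$\Rightarrow$(AR) cannot be added to Diagram~1.

\begin{theorem}\label{t1}
There is a non-empty strongly convex compact metric space $K$ such that no non-empty open subset of $K$ is an ANR. Moreover, $K$ is isometric to a subset of $L_1[0,1]$.
\end{theorem}

\begin{corollary}\label{c1}
There is a strongly convex compactum $K$ such that
\begin{enumerate}
\item the topology of $K$ is not generated by any strongly convex metric with convex balls, in particular, by any CAT(0) or Busemann convex metric;
\item $K$ is not a retract of its hyperspace $2^K$ of non-empty closed sets.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $K$ from Theorem~\ref{t1}. Item (1) follows from (cb)$\Rightarrow$(AR). Since $K$ is a Peano continuum, $2^K$ is an AR by Wojdys\l awski's theorem \cite{Wo}, and this gives (2).
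\end{proof}

Theorem~\ref{t1} will be derived from two results on max-plus convexity. For a real number $u$ put $u^+=\max\{u,0\}$ and $u^-=\max\{-u,0\}$. For $u\in[-1,1]$ and numbers (or functions) $x,y$ with values in $[0,1]$ let
$$x\vee_u y=\max\{x-u^+,\;y-u^-\}\quad\text{and}\quad [x,y]=\{x\vee_u y:-1\le u\le 1\}.$$
As $u$ increases, $x\vee_uy$ starts at $x$, rises to $\max\{x,y\}$, and descends to $y$. A set of functions is {\em max-plus convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. A function between such sets is {\em max-plus affine} if it preserves all the operations $\vee_u$.

For a probability space $\Omega$ let $L(\Omega)$ be the set of (classes of) measurable functions $\Omega\to[0,1]$, endowed with the distance $\|x-y\|_1$. The point $x\vee_uy\in L(\Omega)$ depends on each of the variables $x,y,u$ in a 1-Lipschitz way.

\begin{theorem}\label{t2}
For every probability space $\Omega$ there is a metric $\rho$ on $L(\Omega)$ such that for all $x,y\in L(\Omega)$
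\begin{enumerate}
\item $\frac18\|x-y\|_1\le\rho(x,y)\le\frac32\|x-y\|_1$;
\item the set of points lying between $x$ and $y$ equals $[x,y]$;
\item $[x,y]$ is isometric to the interval $[0,\rho(x,y)]$, with $x,y$ as the endpoints.
\end{enumerate}
Moreover, $(L(\Omega),\rho)$ is isometric to a subset of an $L_1$-space.
\end{theorem}

\begin{theorem}\label{t3}
For a suitable probability space $\Omega$ there is a compact max-plus convex set $S\subset L(\Omega)$ whose identity map cannot be uniformly approximated by maps factoring through finite-dimensional compacta. In particular, $S$ is not an ANR.
\end{theorem}

The proofs use several earlier ideas. Integrating over a family of half-spaces to get a metric with prescribed geodesics is Busemann's approach to Hilbert's fourth problem \cite{Bu2}. Our half-spaces come from max-plus separation theory, see \cite{CGQ}. Using Dranishnikov's compactum \cite{Dr1} and a cell-like resolution to obstruct the ANR-property is Cauty's idea \cite{Ca}. Compact semilattices without the Lawson property were first constructed by Lawson \cite{La}, by means of slowly growing set functions that almost preserve unions. Our random functions play the same role, and they are reminiscent of the needle points of Roberts \cite{Ro}.

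The geodesics of our space may branch, and they need not be extendable. So Theorem~\ref{t1} does not decide whether every Busemann G-space is finite-dimensional or an ANR, see \cite{Bu1}, \cite{HR}. It does show that a positive solution must use more than local compactness and uniqueness of geodesics. It also suggests two problems.

\begin{problem}
Is there $C>1$ such that a strongly convex compactum is an AR whenever each geodesic with endpoints in a ball of radius $r$ stays in the concentric ball of radius $Cr$?
\end{problem}

For $C=1$ this is the implication (cb)$\Rightarrow$(AR). For $C=2$ the hypothesis holds in every geodesic space, so Theorem~\ref{t1} excludes this value.

\begin{problem}
Can an infinite-dimensional strongly convex compactum have finite integral cohomological dimension?
\end{problem}

\section{Geodesics in max-plus convex sets}\label{s1}

In this section we prove Theorem~\ref{t2}. Let $\mu$ be the measure of $\Omega$. Add a new point $*$ to $\Omega$ and give $\Omega^*=\Omega\cup\{*\}$ the probability measure $\mu^*=\frac12\mu+\frac12\delta_*$. Extend each $x\in L(\Omega)$ by $x(*)=0$. This extension preserves the operations $\vee_u$, because $\min\{u^+,u^-\}=0$.

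Let $\Theta=\Omega^*\times\Omega^*\times\Omega^*\times[-1,1]$, with the product of three copies of $\mu^*$ and the normalized Lebesgue measure. For $\theta=(\w_0,\w_1,\w_2,c)\in\Theta$ put
$$\ell_\theta(x)=\max\{x(\w_1)+c,\;x(\w_2)\},\qquad R_\theta(x)=\ell_\theta(x)-x(\w_0),$$
and define
$$\rho(x,y)=\int_\Theta|R_\theta(x)-R_\theta(y)|\,d\theta .$$
The integrand does not exceed $\sum_{i=0}^2|x(\w_i)-y(\w_i)|$. On the set $\{\w_1=\w_2=*\}$, which has measure $\frac14$, it equals $|x(\w_0)-y(\w_0)|$. This proves item (1) of Theorem~\ref{t2}. In particular, $\rho$ is a metric, and $x\mapsto(R_\theta(x))_{\theta\in\Theta}$ is an isometric embedding into $L_1(\Theta)$.

Observe that $z$ lies between $x$ and $y$ if and only if the number $R_\theta(z)$ lies between $R_\theta(x)$ and $R_\theta(y)$ for almost all $\theta$. Items (2) and (3) are proved in the next two lemmas.

\begin{lemma}\label{l1}
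A point $z\in L(\Omega)$ lies between $x$ and $y$ if and only if $z\in[x,y]$.
\end{lemma}

\begin{proof}
Let $z=x\vee_uy$. Then
$$\ell_\theta(z)=\max\{\ell_\theta(x)-u^+,\ell_\theta(y)-u^-\},\qquad z(\w_0)=\max\{x(\w_0)-u^+,y(\w_0)-u^-\}.$$
So if the inequalities $v(\w_0)+a\le\ell_\theta(v)\le v(\w_0)+b$ hold for $v=x$ and for $v=y$, then they hold for $v=z$. Hence $R_\theta(z)$ lies between $R_\theta(x)$ and $R_\theta(y)$.

Conversely, assume that $z$ lies between $x$ and $y$. Let $s$ and $t$ be the essential suprema of $x-z$ and $y-z$ on $\Omega^*$. Since $*$ is an atom, $s,t\in[0,1]$. The function $w=\max\{x-s,y-t\}$ satisfies $w\le z$ almost everywhere. It suffices to show that $w=z$ almost everywhere on $\Omega^*$. Indeed, evaluation at $*$ then gives $\min\{s,t\}=0$, and so $z=x\vee_{s-t}y$.

Suppose not. Then for some $\e>0$ the sets
$$E_0=\{z>w+2\e\},\quad E_1=\{x-z>s-\e\},\quad E_2=\{y-z>t-\e\}$$
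all have positive measure. Consider the parameters $\theta$ with $\w_i\in E_i$ for $i=0,1,2$ and $|z(\w_1)+c-z(\w_2)|<\e$. They form a set of positive measure, because $z(\w_2)-z(\w_1)\in[-1,1]$. For each of them
$$
\begin{aligned}
\ell_\theta(x)&\ge x(\w_1)+c>z(\w_1)+c+s-\e>\ell_\theta(z)+s-2\e,\\
\ell_\theta(y)&\ge y(\w_2)>z(\w_2)+t-\e>\ell_\theta(z)+t-2\e .
\end{aligned}
$$
On the other hand, $x(\w_0)\le w(\w_0)+s<z(\w_0)+s-2\e$, and similarly $y(\w_0)<z(\w_0)+t-2\e$. Subtracting, we get $R_\theta(x)>R_\theta(z)$ and $R_\theta(y)>R_\theta(z)$ on a set of positive measure, which is a contradiction.
\end{proof}

\begin{lemma}\label{l2}
The function $z\mapsto\rho(x,z)$ is an isometry of $[x,y]$ onto $[0,\rho(x,y)]$.
\end{lemma}

\begin{proof}
Put $\gamma(u)=x\vee_uy$. For $u\le v$ a direct calculation gives
$$\gamma(u)=\begin{cases}
x\vee_{u-v}\gamma(v)&\text{if }v\le0,\\
x\vee_{u}\gamma(v)&\text{if }v\ge0.
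\end{cases}$$
So $\gamma(u)\in[x,\gamma(v)]$, and Lemma~\ref{l1} yields $\rho(\gamma(u),\gamma(v))=\rho(x,\gamma(v))-\rho(x,\gamma(u))$. It remains to note that $\gamma$ is continuous, $\gamma(-1)=x$ and $\gamma(1)=y$.
\end{proof}

\section{Cohomological dimension and factorization of maps}\label{s2}

By $\dim$ we denote the covering dimension and by $\dim_\IZ$ the integral cohomological dimension. Let $Q$ be the Hilbert cube. A surjective map defined on a compactum $W\subset Q$ is {\em cell-like} if each neighborhood in $Q$ of each fiber contains a smaller neighborhood of this fiber that is contractible in the larger one. We shall use the following known facts.
\begin{itemize}
\item[(D1)] There is a compactum $X$ with $\dim X=\infty$ and $\dim_\IZ X\le3$ (Dranishnikov \cite{Dr1}).
\item[(D2)] Each compactum $Z$ with $\dim_\IZ Z\le m$ is the image of a compactum of dimension $\le m$ under a cell-like map (Edwards and Walsh, see \cite{Wa}).
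\item[(D3)] For compacta, $\dim_\IZ Z\le\dim Z$ and $\dim_\IZ(Z\times Z')\le\dim_\IZ Z+\dim_\IZ Z'$. The dimension $\dim_\IZ$ does not increase under passing to closed subsets. A compactum which is a countable union of compacta with $\dim_\IZ\le m$ has $\dim_\IZ\le m$. See \cite[1.2, 1.3, 1.5, 3.4]{Dr2}.
\item[(D4)] A compact metric space has dimension $\le m$ if it admits maps with arbitrarily small fibers to compacta of dimension $\le m$, see \cite{En}.
\end{itemize}

Let $V$ be a normed space. We call a map $g:P\to V$ of a compactum {\em $(m,\e)$-factorable} if there are a compactum $P'$ with $\dim P'\le m$ and maps $a:P\to P'$, $g':P'\to V$ such that $\|g'\circ a-g\|\le\e$ in the supremum norm. Replacing $P'$ by $a(P)$, we may assume that $a$ is surjective.

The next lemma is a form of the standard lifting property of cell-like maps. We include the proof.

\begin{lemma}\label{l3}
Let $Z\subset V$ be a non-empty compact set with $\dim_\IZ Z\le m$. For any $\e>0$ and $D\in\IN$ there is $\gamma>0$ with the following property. If $P$ is a compactum with $\dim P\le D$ and a map $g:P\to V$ satisfies $\dist(g(p),Z)\le\gamma$ for all $p\in P$, then $g$ is $(m,\e)$-factorable.
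\end{lemma}

\begin{proof}
By (D2) there is a cell-like map $f:W\to Z$ with $W\subset Q$ and $\dim W\le m$. Extend it to a map $F:Q\to V$. Choose a finite family of open subsets of $Q$ which covers $W$, has order $\le m+1$, and whose members have $F$-images of diameter $<\e/2$. Let $G$ be its union, $P'$ its nerve, and $a:G\to P'$ a canonical map. Send each vertex of $P'$ to a point of the $F$-image of the corresponding set and extend linearly. We get a map $b:P'\to V$ with $\|b\circ a-F\|\le\e/2$ on $G$.

For $z\in Z$ and $\lambda>0$ put
$$G(z,\lambda)=\{q\in Q:\dist(q,W)<\lambda,\ \|F(q)-z\|<\lambda\}.$$
For fixed $z$ these sets form a base of neighborhoods of $f^{-1}(z)$ in $Q$. We claim that for each $\lambda>0$ there is a positive $\lambda'\le\lambda/2$ such that $G(z,2\lambda')$ is contractible in $G(z,\lambda)$ for all $z\in Z$. Indeed, for each $z$ choose $\lambda_z\le\lambda/6$ such that $G(z,3\lambda_z)$ is contractible in $G(z,\lambda/2)$. Cover $Z$ by finitely many open balls with centers $z_i$ and radii $\lambda_{z_i}$, and let $\lambda'=\min_i\lambda_{z_i}$. If $z$ lies in the $i$-th ball, then $G(z,2\lambda')\subset G(z_i,3\lambda_{z_i})$ and $G(z_i,\lambda/2)\subset G(z,\lambda)$. This proves the claim.

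Choose $\lambda_D\le\e/4$ so that the $\lambda_D$-neighborhood of $W$ lies in $G$. Put $\lambda_{j-1}=\lambda_j'$ for $j=D,\dots,1$, and let $\gamma=\lambda_0/4$.

Given $g:P\to V$ as in the statement, take a finite open cover of $P$ of order $\le D+1$ whose members have $g$-images of diameter $\le\gamma$. Let $N$ be its nerve and $\kappa:P\to N$ a canonical map. For each simplex $\sigma$ of $N$ pick a point $p_\sigma$ common to all its vertices, and a point $z_\sigma\in Z$ with $\|g(p_\sigma)-z_\sigma\|\le\gamma$. If $\tau$ is a face of $\sigma$, then $\|z_\tau-z_\sigma\|\le3\gamma<\lambda_0$.

By induction over skeleta we construct $h:N\to G$ with $h(\sigma)\subset G(z_\sigma,\lambda_{\dim\sigma})$ for all $\sigma$. A vertex $\sigma$ is sent into $f^{-1}(z_\sigma)$. If $\dim\sigma=j\ge1$, then $h(\partial\sigma)\subset G(z_\sigma,2\lambda_{j-1})$, so $h|\partial\sigma$ extends to a map $\sigma\to G(z_\sigma,\lambda_j)$.

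For $p\in P$ let $\sigma$ be the simplex spanned by all members of the cover that contain $p$. Then $\kappa(p)\in\sigma$, and hence $\|Fh\kappa(p)-g(p)\|\le\lambda_D+2\gamma\le\e/2$. So $\|b\circ(a\circ h\circ\kappa)-g\|\le\e$, while $\dim P'\le m$.
\end{proof}

Applying Lemma~\ref{l3} at all scales, we get the obstruction that we need.

\begin{proposition}\label{p1}
Let $j:X\to V$ be an embedding of an infinite-dimensional compactum into a normed space, and let $Z_1,Z_2,\dots\subset V$ be non-empty compact sets, each of finite dimension $\dim_\IZ$. Then there are positive numbers $\eta,\delta_1,\delta_2,\dots$ such that the set
$$Y=\{v\in V:\dist(v,Z_n)\le\delta_n\text{ for all }n\in\IN\}$$
has the following property: $\|g\circ\alpha-j\|>\eta$ for every finite-dimensional compactum $P$ and all maps $\alpha:X\to P$, $g:P\to Y$.
\end{proposition}

\begin{proof}
Choose integers $m_1<m_2<\dots$ with $\dim_\IZ Z_n\le m_n$. By (D4) there is $\eta>0$ such that $j$ is not $(m_1,2\eta)$-factorable. Put $\e_1=\eta/2$. Given $\e_n$, let $\gamma_n$ be the number provided by Lemma~\ref{l3} for $Z=Z_n$, $m=m_n$, $D=m_{n+1}$ and $\e=\e_n$, and put
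$$\delta_n=\gamma_n/2,\qquad \e_{n+1}=\min\{\e_n/2,\;\gamma_n/4\}.$$

Let $g:P\to Y$ be a map of a finite-dimensional compactum. We show by downward induction that $g$ is $(m_n,2\e_n)$-factorable for every $n$. This is trivial if $m_n\ge\dim P$. Assume that $\|g'\circ a-g\|\le2\e_{n+1}$, where $a:P\to P'$ is surjective and $\dim P'\le m_{n+1}$. Then each point of $g'(P')$ lies within $\delta_n+2\e_{n+1}\le\gamma_n$ of $Z_n$. By Lemma~\ref{l3} the map $g'$ is $(m_n,\e_n)$-factorable. Since $\e_n+2\e_{n+1}\le2\e_n$, the map $g$ is $(m_n,2\e_n)$-factorable.

For $n=1$ we conclude that $g$ is $(m_1,\eta)$-factorable. If $\|g\circ\alpha-j\|\le\eta$, then $j$ is $(m_1,2\eta)$-factorable, contrary to the choice of $\eta$.
\end{proof}

\section{The hyperspace of hypographs}\label{s3}

From now on $(X,d)$ is a compact metric space with $\dim X=\infty$ and $\dim_\IZ X\le3$, see (D1). We give $X\times[0,1]$ the maximum metric.

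Let $\Hip$ be the set of upper semicontinuous functions $A:X\to[0,1]$. We identify $A$ with its hypograph $\{(x,t):0\le t\le A(x)\}$ and endow $\Hip$ with the Hausdorff metric $d_H$. The hypographs form a closed subset of the hyperspace of $X\times[0,1]$, so $\Hip$ is compact. It is a max-plus convex set of functions, and $\vee_0$ is the union of hypographs.

For a continuous function $\varphi:X\to[-1,0]$ put
$$\la A,\varphi\ra=\max_{x\in X}\big(A(x)+\varphi(x)\big)^+\in[0,1].$$

\begin{lemma}\label{l4}
The function $A\mapsto\la A,\varphi\ra$ is continuous and max-plus affine. If $\{\varphi_i:i\in\IN\}$ is dense in $C(X,[-1,0])$, then $A\mapsto(\la A,\varphi_i\ra)_{i\in\IN}$ is an embedding of $\Hip$ into $[0,1]^\IN$.
\end{lemma}

\begin{proof}
The number $\la A,\varphi\ra$ is the maximum of the continuous function $(x,t)\mapsto(t+\varphi(x))^+$ over the hypograph of $A$, so it depends continuously on $A$. Since $\max\{-u^+,-u^-\}=0$, both $\la A\vee_uB,\varphi\ra$ and $\la A,\varphi\ra\vee_u\la B,\varphi\ra$ are equal to
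$$\max\big\{0,\ \max(A+\varphi)-u^+,\ \max(B+\varphi)-u^-\big\}.$$

For $x_0\in X$ and $\varphi=-\min\{1,n\,d(\cdot,x_0)\}$, upper semicontinuity gives $\la A,\varphi\ra\to A(x_0)$ as $n\to\infty$. Also $\la A,\varphi\ra$ is 1-Lipschitz in $\varphi$. So the numbers $\la A,\varphi_i\ra$ determine $A$, and the last assertion follows by compactness.
\end{proof}

For $x\in X$ let $e(x)\in\Hip$ be the characteristic function of $\{x\}$. For $A\in\Hip$ let $r(A)=(A-\frac12)^+$. The maps $e:X\to\Hip$ and $r:\Hip\to\Hip$ are 1-Lipschitz, and $r\circ e$ is an embedding. For $k\in\IN$ put
$$\F_k=\{A\in\Hip: A\text{ is positive at no more than $k$ points}\}.$$

\begin{lemma}\label{l5}
The set $\F_k$ is compact and $\dim_\IZ\F_k\le4k$.
\end{lemma}

\begin{proof}
For $1\le l\le k$ consider the map
$$p_l:X^l\times[0,1]^l\to\F_k,\qquad p_l(x_1,\dots,x_l,t_1,\dots,t_l)=\max_{i\le l}\,t_i\,e(x_i).$$
The map $p_k$ is surjective, so $\F_k$ is compact. Let $O_l$ be the open set on which the points $x_i$ are distinct and the numbers $t_i$ are positive. The map $p_l$ is locally injective on $O_l$, so $O_l$ is a countable union of compacta on each of which $p_l$ is an embedding. Each non-zero element of $\F_k$ belongs to some $p_l(O_l)$. Now apply (D3).
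\end{proof}

We call a subset of $X$ {\em $\delta$-separated} if its distinct points are at distance $>\delta$.

\begin{lemma}\label{l6}
Let $A\in\Hip$. If each $\delta$-separated subset of $\{x:A(x)>\frac12\}$ has at most $k$ points, then $\dist(r(A),\F_k)\le\delta$.
\end{lemma}

\begin{proof}
Let $C$ be a maximal $\delta$-separated subset of $\{A>\frac12\}$. The closed $\delta$-balls centered at the points of $C$ cover $\{A>\frac12\}$. For $c\in C$ let $A'(c)$ be the maximum of $r(A)$ on the ball centered at $c$, and let $A'=0$ outside $C$. Then $A'\in\F_k$ and $d_H(A',r(A))\le\delta$.
\end{proof}

\section{Random affine functions on the hyperspace}\label{s4}

In this section we construct a random max-plus affine function on $\Hip$ which is almost deterministic and detects large $\delta$-separated sets. It is essential that the estimates do not depend on $\delta$. We start with a covering lemma in the spirit of Ostrand \cite{Os}.

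\begin{lemma}\label{l7}
For each $\delta>0$ there are $M\in\IN$ and a finite family of continuous functions $\psi_j:X\to[-1,0]$, $j\in J$, such that
\begin{enumerate}
\item each set $\{\psi_j>-1\}$ has diameter $\le\delta$;
\item each point of $X$ lies in at most $2M$ of the sets $\{\psi_j>-1\}$;
\item each point of $X$ lies in at least $M$ of the sets $\{\psi_j=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_M$ be a $\frac\delta4$-net in $X$. Take numbers $\frac\delta4=s_0<s_1<\dots<s_{2M}=\frac\delta2$ and put $t_l=\frac12(s_{l-1}+s_l)$. For $1\le l\le2M$ and $1\le i\le M$ consider the sets
$$
\begin{aligned}
D_{l,i}&=\{x:d(x,a_i)\le s_{l-1}\text{ and }d(x,a_{i'})\ge s_l\text{ for all }i'<i\},\\
O_{l,i}&=\{x:d(x,a_i)<t_l\text{ and }d(x,a_{i'})>t_l\text{ for all }i'<i\}.
\end{aligned}
$$
The closed set $D_{l,i}$ lies in the open set $O_{l,i}$. Let $\psi_{l,i}:X\to[-1,0]$ be a continuous function equal to $0$ on $D_{l,i}$ and to $-1$ outside $O_{l,i}$.

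The sets $O_{l,i}$ have diameter $\le\delta$ and are disjoint for fixed $l$. This gives (1) and (2). Given $x\in X$, there are at least $M$ values of $l$ for which the interval $(s_{l-1},s_l)$ contains none of the $M$ numbers $d(x,a_i)$. For each such $l$ we have $x\in D_{l,i}$, where $i$ is the least index with $d(x,a_i)\le s_{l-1}$. This gives (3).
\end{proof}

\begin{proposition}\label{p2}
For any $N\ge8$ and $\delta>0$ there are random variables $\xi(A)\in[0,1]$ and numbers $c(A)\in[0,1]$, indexed by $A\in\Hip$, such that
\begin{enumerate}
\item for every outcome the function $A\mapsto\xi(A)$ is continuous and max-plus affine;
\item $\IE|\xi(A)-c(A)|\le2/N$ for all $A\in\Hip$;
\item $c(e(x))=0$ for all $x\in X$;
\item if $\{A>\frac12\}$ contains a $\delta$-separated set with at least $\exp(N)$ points, then $c(A)>\frac14$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $M$ and $(\psi_j)_{j\in J}$ from Lemma~\ref{l7}. Let $\tau_j$, $j\in J$, be independent random variables with values in $[0,1]$ such that
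$$\IP(\tau_j>t)=\frac{\big(\exp(-Nt)-\exp(-N)\big)^+}{2M}\qquad\text{for }t\ge0;$$
the remaining mass sits at $0$. Put
$$\xi(A)=\max_{j\in J}\big(\la A,\psi_j\ra+\tau_j-1\big)^+.$$
For each $a\ge0$ the function $v\mapsto(v-a)^+$ is max-plus affine on $[0,1]$, and a supremum of max-plus affine functions is max-plus affine. So (1) follows from Lemma~\ref{l4}.

Fix $A\in\Hip$ and write $b_j=\la A,\psi_j\ra$. For $s\ge0$ put
$$\Phi(s)=\sum_{j\in J}\IP(\tau_j>s+1-b_j)=\frac{\exp(-N)}{2M}\sum_{j\in J}\big(\exp(N(b_j-s))-1\big)^+.$$
The function $\Phi$ is continuous and non-increasing, $\Phi(1)=0$, and
\begin{equation}\label{eq1}
\Phi(s+t)\le\exp(-Nt)\,\Phi(s)\qquad\text{for }s,t\ge0.
\end{equation}
The event $\xi(A)>s$ is the union of the independent events $\tau_j>s+1-b_j$. Hence
\begin{equation}\label{eq2}
\IP(\xi(A)>s)\le\Phi(s)\qquad\text{and}\qquad\IP(\xi(A)\le s)\le\exp(-\Phi(s)).
\end{equation}
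Let $c=c(A)$ be the least $s\ge0$ with $\Phi(s)\le1$.

By (\ref{eq1}) and (\ref{eq2}), $\IP(\xi(A)>c+t)\le\exp(-Nt)$ for $t>0$. If $0<t\le c$, then $\Phi(c)=1$, so $\Phi(c-t)\ge\exp(Nt)\ge Nt$ and $\IP(\xi(A)\le c-t)\le\exp(-Nt)$. If $t>c$, the latter event is empty. Thus $\IP(|\xi(A)-c|>t)\le2\exp(-Nt)$ for all $t>0$, and integration gives (2).

If $A=e(x)$, then $b_j=1+\psi_j(x)$, which is positive for at most $2M$ indices $j$. So $\Phi(0)\le1$, and (3) follows.

Finally, let $\{A>\frac12\}$ contain a $\delta$-separated set with $k\ge\exp(N)$ points. Each of these points gives at least $M$ indices $j$ with $b_j>\frac12$. By Lemma~\ref{l7}(1), different points give different indices. Therefore
$$\Phi(\tfrac14)\ge\frac{\exp(-N)}{2M}\cdot kM\big(\exp(N/4)-1\big)\ge\frac{\exp(2)-1}{2}>1,$$
which proves (4).
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s5}

We first choose the parameters, and the order of the choices matters. For $n\in\IN=\{1,2,\dots\}$ put
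$$N_n=2^{n+6},\qquad k_n=\lceil\exp(N_n)\rceil.$$
Regard $\Hip$ as an isometrically embedded subset of a normed space $V$. By Lemma~\ref{l5}, Proposition~\ref{p1} applies to the embedding $j=r\circ e$ and the sets $Z_n=\F_{k_n}$. It provides numbers $\eta,\delta_1,\delta_2,\dots$ and a closed set $Y\subset V$. Only now we apply Proposition~\ref{p2}, with $N=N_n$ and $\delta=\delta_n$. We get random variables $\xi_n(A)$ and numbers $c_n(A)$, and we may assume that all $\xi_n(A)$ are defined on one probability space $(\Omega_0,\IP)$. Put
$$\xi(A)=\sup_{n\in\IN}\xi_n(A).$$

Let $\Omega$ be the disjoint union of $\Omega_0$ and $\IN$. Give it the probability measure which equals $\frac12\IP$ on $\Omega_0$ and assigns the mass $2^{-i-1}$ to $i\in\IN$. Fix a dense sequence $(\varphi_i)$ in $C(X,[-1,0])$ and define a function $T:\Hip\to L(\Omega)$ by
$$T(A)|\Omega_0=\xi(A),\qquad T(A)(i)=\la A,\varphi_i\ra\quad\text{for }i\in\IN.$$
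No continuity of $T$ is claimed. Let $S$ be the closure of $T(\Hip)$ in $L(\Omega)$. The function $T$ is max-plus affine and the operations $\vee_u$ are continuous, so $S$ is max-plus convex. The rest of the proof has four steps.
\medskip

I. {\em The set $S$ is compact.} For $m\in\IN$, $A\in\Hip$ and $c\in[0,1]$ let $T_m(A,c)\in L(\Omega)$ be the function which coincides with $T(A)$ on $\IN$ and equals $\max\{\xi_1(A),\dots,\xi_{m-1}(A),c\}$ on $\Omega_0$. By Lemma~\ref{l4}, Proposition~\ref{p2}(1) and dominated convergence, $T_m:\Hip\times[0,1]\to L(\Omega)$ is continuous. So its image is compact. For $c=\sup_{n\ge m}c_n(A)$, Proposition~\ref{p2}(2) gives
\begin{equation}\label{eq3}
\|T(A)-T_m(A,c)\|_1\le\sum_{n\ge m}\IE|\xi_n(A)-c_n(A)|\le\sum_{n\ge m}\frac2{N_n}=2^{-m-4}.
\end{equation}
Thus $T(\Hip)$ is totally bounded. Since $L(\Omega)$ is complete, $S$ is compact.
\medskip

II. {\em The function $\iota=T\circ e:X\to S$ is continuous, and its image lies in the open set}
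$$U=\Big\{z\in S:\int_{\Omega_0}z\,d\IP<\tfrac18\Big\}.$$
Indeed, $c_n(e(x))=0$ for all $n$ and $x$. By (\ref{eq3}), $\iota$ is the uniform limit of the maps $x\mapsto T_m(e(x),0)$. Moreover, $\IE\,\xi(e(x))\le\sum_{n\ge1}2/N_n=\frac1{32}$.
\medskip

III. {\em There is a map $\pi:S\to V$ with $\pi\circ\iota=j$ and $\pi(U)\subset Y$.} Restriction to $\IN$ is a continuous map $S\to[0,1]^\IN$. Its image lies in the compact copy of $\Hip$ given by Lemma~\ref{l4}. So there is a map $q:S\to\Hip$ with $q(T(A))=A$ for all $A\in\Hip$. Put $\pi=r\circ q$. Then $\pi\circ\iota=r\circ e=j$.

Suppose that $T(A)\in U$, that is, $\IE\,\xi(A)<\frac18$. For every $n$ we get
$$c_n(A)\le\IE\,\xi_n(A)+\frac2{N_n}<\frac18+\frac1{64}<\frac14.$$
By Proposition~\ref{p2}(4), each $\delta_n$-separated subset of $\{A>\frac12\}$ has fewer than $k_n$ points. Lemma~\ref{l6} gives $\dist(r(A),\F_{k_n})\le\delta_n$. Hence $\pi(T(A))\in Y$. Since $T(\Hip)\cap U$ is dense in $U$ and $Y$ is closed, $\pi(U)\subset Y$.
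\medskip

IV. {\em The identity of $S$ cannot be approximated through finite-dimensional compacta.} The set $\iota(X)\subset U$ is compact and $\pi$ is uniformly continuous. So there is $\e>0$ such that $z\in U$ and $\|\pi(z)-j(x)\|\le\eta$ whenever $z\in S$, $x\in X$ and $\|z-\iota(x)\|_1<\e$.

Assume that there are a finite-dimensional compactum $P_0$ and maps $a:S\to P_0$, $b:P_0\to S$ with $\|b(a(z))-z\|_1<\e$ for all $z\in S$. Put $\alpha=a\circ\iota$ and $P=\alpha(X)$. Then $P$ is a finite-dimensional compactum and $b(P)\subset U$. So $g=\pi\circ b|P$ maps $P$ into $Y$, and $\|g\circ\alpha-j\|\le\eta$. This contradicts Proposition~\ref{p1}.
\medskip

The identity of a compact ANR is a uniform limit of maps factoring through compact polyhedra, see \cite{Bo2}. Hence $S$ is not an ANR. \qed

\section{Proof of Theorem~\ref{t1}}\label{s6}

Take $\Omega$ and $S$ from Theorem~\ref{t3}. Give $\Omega\times\IN$ the product measure, where $i\in\IN$ has mass $2^{-i}$, and let
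$$K=\{z\in L(\Omega\times\IN):z(\cdot,i)\in S\text{ for all }i\in\IN\}.$$
This set is max-plus convex and homeomorphic to $S^\IN$, hence compact. Endow it with the metric $\rho$ given by Theorem~\ref{t2} for $\Omega\times\IN$. By item (1) of that theorem, $\rho$ generates the topology of $K$. By items (2) and (3), any two points $x,y\in K$ have exactly one midpoint in $L(\Omega\times\IN)$, and it belongs to $[x,y]\subset K$. So $(K,\rho)$ is strongly convex. It is isometric to a separable subset of an $L_1$-space, and therefore to a subset of $L_1[0,1]$.

Let $O\subset K$ be open and $z\in O$. For large $i$, the set of all points of $K$ that differ from $z$ only in the $i$-th coordinate lies in $O$. This set is homeomorphic to $S$ and is a retract of $K$, hence of $O$. A retract of an ANR is an ANR, and $S$ is not one. Consequently, $O$ is not an ANR. \qed

\end{document}
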